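\documentclass[1p]{elsarticle}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\numberwithin{thm}{section}
\def\pf{\noindent\emph{Proof: }}
\def\stop{\hfill$\square$}
\newcommand{\ex}{\mathbf}
\newcommand{\e}[1]{\mathfrak t^{#1}}
\newcommand{\et}[2]{\mathbf T^{#1}_{#2}}
\newcommand{\totl}[1]{\lceil #1\rceil}
\newcommand{\totb}[1]{\underline{#1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Creg}{C^{\infty,\underline 1}}

\title{Holomorphic curves in exploded manifolds: compactness and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Gromov compactness for holomorphic curves in every complete exploded manifold with finite tropical monodromy, and in particular whenever the polytopes of the target contain no lines. The target need not be basic, and neither a local area bound nor an affine immersion of the tropical part is assumed. Without a condition on monodromy, compactness is false. For targets whose polytopes are cones, finite monodromy is equivalent to compactness for all tamed almost complex structures on the product with $\mathbb CP^2$.
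\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper proves Gromov compactness for holomorphic curves in every complete exploded manifold whose polytopes contain no lines. When there are lines, it identifies monodromy as the obstruction to compactness. We use the language of Parker's papers \cite{iec} and \cite{cem}, and our references to \cite{cem} follow the numbering of the arXiv version.

Every target carries a metric $g$ and a $\dbar\log$ compatible almost complex structure $J$ tamed by a taming form $\omega$. Curves are connected and complete, and their external edges are called ends. The derivative of the tropical part of a curve along an edge is an integral vector. We call it the \emph{slope} of the edge, and measure it using $g$.

Convergence of curves has the meaning given to it in \cite{cem}. Thus $f^i$ converges to $f$ if we can find
\begin{enumerate}
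\item a family of domains $\hat{\ex C}\to\ex F$, with fiberwise complex structures $j_i$ converging to $j$ in $\Creg$,
\item maps $\hat f^i$ from $\hat{\ex C}$ to the target, converging to $\hat f$ in $\Creg$,
\item points $p_i\to p$ in $\ex F$, such that $(\hat f^i,j_i)$ restricts to $f^i$ over $p_i$, and $(\hat f,j)$ restricts to $f$ over $p$.
\end{enumerate}
For a family of targets $\hat{\ex B}\to\ex G$, each of $\hat f^i$ and $\hat f$ must cover a map $\ex F\to\ex G$. We say that \emph{Gromov compactness holds} if every sequence of stable holomorphic curves with bounded energy, genus, number of ends and slopes of ends has a convergent subsequence.

\medskip

Theorem 6.1 of \cite{cem} produces a convergent subsequence under two further assumptions: the target $\ex B$ is basic, and the curves have bounded local area. Lemma 4.2 of \cite{cem} supplies the area bound if the tropical part $\totb{\ex B}$ has an integral affine immersion into some $\mathbb R^N$. The same immersion hypothesis appears in the construction of Gromov--Witten invariants in \cite[Section 8]{vfc}. It is restrictive. It fails for the explosion of $\mathbb CP^2$ along a nodal cubic, and it fails for a cycle of three spheres whose edges have rationally independent lengths.

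In section \ref{monodromy section} we define what it means for $\ex B$ to have \emph{finite monodromy}. This condition is automatic if no polytope of $\ex B$ contains a line, and it also follows from the existence of an immersion. We use it to construct a system of concave functions on the polytopes of $\ex B$.

Section \ref{area section} turns these functions into an area bound. Theorem \ref{area theorem} states that under finite monodromy, the local area of a holomorphic curve is at most $c(E+E')$, where $E$ is its energy and $E'$ is the sum of the sizes of the slopes of its ends. If there are no lines, the bound is $cE$. The constant does not depend on the genus.

The main result, Theorem \ref{main theorem}, is in section \ref{compactness section}. It states that \emph{Gromov compactness holds for every complete exploded manifold, or family of them, with finite monodromy}. If there are no lines, the slopes of the ends need not be bounded in advance. We also remove the word `basic' from Theorem 6.1 of \cite{cem}, with no assumption on monodromy.

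One would like to drop the hypothesis on monodromy as well, and section \ref{failure section} shows that this is impossible. Example \ref{basic example} is a basic, complete, holomorphic target for which Gromov compactness fails. Theorem \ref{failure theorem} shows that if some stratum of $\ex B$ has infinite monodromy, then Gromov compactness fails for some tamed $J$ on $\ex B\times\mathbb CP^2$. For targets whose polytopes are cones this gives a necessary and sufficient condition, Corollary \ref{iff}. We do not prove a general converse in the remaining case, where the infinite monodromy appears only along loops which cross several strata.

\medskip

The closest earlier result outside \cite{cem} is algebraic. Abramovich, Chen, Marcus and Wise \cite{acmw} proved that stable logarithmic maps to any projective logarithmic scheme form a proper stack, removing a global generation hypothesis from the work of Abramovich--Chen and Gross--Siebert \cite{gs}. Johnston \cite{johnston} proved the corresponding boundedness for punctured maps. Exploded manifolds without lines are the counterpart of logarithmic schemes \cite{notes}, so that case of our theorem extends the compactness in \cite{acmw} to almost complex targets, with no projectivity assumption. Other symplectic compactifications relative to normal crossing divisors are due to Ionel \cite{ionel} and, for simple crossings, Farajzadeh-Tehrani \cite{ft}.

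Several ideas below are borrowed. Barycentric subdivision is used to remove monodromy in \cite{acmw}. Bounding local area by adding an exact form to $\omega$ is the method of \cite[Lemma 4.2]{cem}. Our way of patching potentials is that of Demailly and P\u aun \cite[Lemma 2.1]{dp}. Section \ref{compactness section} rests on Parker's estimates and follows his cutting and gluing construction. Section \ref{failure section} uses Gromov's graph construction \cite{gromov}, and the phenomenon in Example \ref{basic example} is related to the bounded monodromy condition of Molcho and Wise \cite{mw}.

\medskip

Theorem \ref{main theorem} applies, for example, to the following targets.
\begin{itemize}
\item The explosion of a compact complex manifold with a taming symplectic form, along any normal crossing divisor. The divisor may intersect itself, and loops in its strata may permute its branches.
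\item The family obtained by exploding a proper normal crossing degeneration with a taming symplectic form, whatever the dual complex of its singular fiber.
\item Any $\ex T^k$ bundle with structure group $(\mathbb C^*)^k$ over one of these.
\end{itemize}

\section{Monodromy and concave functions}\label{monodromy section}

Call a coordinate chart \emph{standard} if it is the product of a ball in $\mathbb R^n$ with the subset of $\et mP$ where a basis of the smooth monomials $\totl{\e a\tilde z^\alpha}$ is smaller than some $\epsilon\leq1$. Each point $p$ of an exploded manifold $\ex B$ has arbitrarily small standard charts \emph{centered} at $p$, meaning that the tropical part of $p$ lies in the interior of $P$. Write $P(p)$ for this polytope.

Let $\Sigma(p)\subset\mathbb R^{m+1}$ be the closure of the cone over $P(p)\times\{1\}$, and call the last coordinate the height. The faces of $\Sigma(p)$ are the cones over the faces of the closure of $P(p)$, together with the \emph{faces at infinity}, which have height zero. The smallest face is the vector space $V=V(p)$ of directions of lines in $P(p)$. If $q$ lies in a standard chart centered at $p$, then the chart identifies $\Sigma(q)$ with a face of $\Sigma(p)$.

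\begin{defn}
A \emph{transport} is an isomorphism from a face of some $\Sigma(p)$ to a face of some $\Sigma(q)$, obtained by composing restrictions of these identifications and of their inverses. The transports from a face to itself form its \emph{monodromy group}. Say that $\ex B$ has \emph{finite monodromy} if all these groups are finite.

A family $\hat{\ex B}\to\ex G$ has finite monodromy if each point of $\ex G$ has a neighborhood whose inverse image has finite monodromy.
\end{defn}

Transports are linear, and preserve both the height and the integral vectors of height zero. If $\sigma$ is a face, each extremal ray of the pointed cone $\sigma/V$ has a distinguished generator, which either has height one or is a primitive integral vector of height zero. Transports permute these generators. Therefore
\begin{equation}\label{quotient finite}
\text{the monodromy group of $\sigma$ acts on $\sigma/V$ through a finite group.}
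\end{equation}

\begin{lemma}\label{finite cases}
A family $\hat{\ex B}\to\ex G$ has finite monodromy if no polytope of any fiber contains a line. It also has finite monodromy if some integral affine map $\totb{\hat{\ex B}}\to\mathbb R^N$ is injective on each stratum of each fiber.
\end{lemma}

\pf Restrict to a chart of $\ex G$ with polytope $Q$. In the first case, let $L$ be the linear map from $\Sigma(p)$ to the cone over $Q$. In the second case, let $L$ be this map together with the homogenization of the given map to $\mathbb R^N$. Either way, $L$ is invariant under transports and injective on $V$. If a transport $\gamma:\sigma\to\sigma$ acts trivially on $\sigma/V$, then $\gamma x-x\in V\cap\ker L=0$. Now apply (\ref{quotient finite}). \stop

\medskip

The next lemma provides our substitute for an immersion. The functions in it are only piecewise linear, and their slopes need not be rational.

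\begin{lemma}\label{concave functions}
Let $\ex B$ be connected and have finite monodromy, and select finitely many of the cones $\Sigma(p)$. There are functions $\psi_1,\dotsc,\psi_N$, defined on every $\Sigma(p)$ and invariant under transports, with the following properties on each selected cone $\Sigma$.
\begin{enumerate}
\item Each $\psi_k$ is the minimum of a finite set $L_k$ of linear forms.
\item\label{spanning} $\Sigma$ is a finite union of closed convex cones, on each of which there are forms $\ell_k\in L_k$ such that $\psi_k=\ell_k$ for all $k$, and $\ell_1,\dotsc,\ell_N$ span the space of all linear forms.
\end{enumerate}
Given a closed cone $W$ in each selected $\Sigma$ with $W\cap V=0$, we may also arrange that every $\psi_k$ is nonnegative on $W$.
\end{lemma}

\pf By averaging over monodromy groups, choose a vector $b_\sigma$ in the relative interior of every face $\sigma\neq V$, so that transports preserve these choices. Similarly choose a finite set $\{\lambda_1,\dotsc,\lambda_r\}$ of linear forms which spans the dual of $V$ and is preserved by transports.

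Put $d(\sigma)=\dim\sigma-\dim V$. A maximal chain of faces
\[\tau=(V=\sigma_0\subset\sigma_1\subset\dotsb\subset\sigma_D=\Sigma)\]
determines the cone $V+\sum_d[0,\infty)b_{\sigma_d}$. These \emph{chain cones} are the inverse images of the cones in the barycentric subdivision of $\Sigma/V$. On a chain cone, write
\[x=y(x)+\sum_du_d(x)\,b_{\sigma_d},\qquad y(x)\in V,\]
and set $u_d=0$ for $d>D$. This defines $y$ and $u_d$ on all of $\Sigma$, compatibly with transports. If $u$ is linear on each chain cone, let $u^\tau$ be the linear form which agrees with $u$ on the cone of $\tau$.

Let $\psi=\sum_dM_0^{\,d}\,u_d$. We claim that for $M_0$ large,
\begin{equation}\label{strict}
\psi^\tau(b_\eta)>\psi(b_\eta)\quad\text{for every face $\eta$ not in the chain $\tau$.}
\end{equation}
Let $d$ be least with $\eta\subset\sigma_d$, so that $d(\eta)<d$. Modulo $V$ we have $b_\eta=\sum_{l\leq d}t_lb_{\sigma_l}$. Here $t_d>0$, because $b_\eta$ lies in $\sigma_d$ but not in its facet $\sigma_{d-1}$. So $\psi^\tau(b_\eta)=t_dM_0^d+O(M_0^{d-1})$, while $\psi(b_\eta)\leq M_0^{d-1}$. There are finitely many pairs $(\tau,\eta)$ in the selected cones, so (\ref{strict}) follows.

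Suppose that $u$ is linear on each chain cone. For $M$ large, (\ref{strict}) gives $M\psi^\tau+u^\tau\geq M\psi+u$ at every $b_\eta$, and equality holds on $V$. The inequality then holds on every chain cone, so
\[M\psi+u=\min_\tau\,(M\psi^\tau+u^\tau).\]
Apply this to each $u_d$, and to each $\sum_{l\in I}\lambda_l\circ y$ with $I\subset\{1,\dotsc,r\}$. Take as our functions
\[\psi,\qquad M\psi+u_d,\qquad M\psi+\min_{\abs I=s}\sum_{l\in I}\lambda_l\circ y\quad(1\leq s\leq r),\]
where $d$ runs up to the largest dimension of a selected cone. They are invariant under transports, and each is a minimum of linear forms.

Subdivide the cone of $\tau$ according to the order of the numbers $\lambda_l(y(x))$. On each piece, our functions agree with linear forms whose span contains all $u_d^\tau$ and all $\lambda_l\circ y^\tau$. This proves (\ref{spanning}). Finally, $\psi$ is positive outside $V$, so all our functions are nonnegative on $W$ when $M$ is large. \stop

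\section{Local area bounds without an immersion}\label{area section}

The \emph{local area} of a curve is the supremum, over points $p$ of its target, of the area of the part of the curve which is mapped within distance $1$ of $p$; see \cite[Definition 4.1]{cem}. This includes the area of the cylinders lying over points of edges.

\begin{thm}\label{area theorem}
Let $\pi:\hat{\ex B}\to\ex G$ be a family of complete exploded manifolds with finite monodromy, and let $K\subset\ex G$ be compact. There is a constant $c$ such that every holomorphic curve in a fiber over $K$ has local area at most
\[c(E+E'),\]
where $E$ is its $\omega$-energy and $E'$ is the sum of the sizes of the slopes of its ends. If no polytope of any fiber contains a line, then the local area is at most $cE$.
\end{thm}

\pf We shall turn each $\psi_k$ into a potential which is subharmonic along holomorphic curves, up to an error controlled by $\omega$, and then integrate its Laplacian. Below, $C$ denotes constants which depend on neither the curve $f$ nor the point $p$.

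By covering $K$ with finitely many small compact sets, we may assume that $\hat{\ex B}$ itself is connected and has finite monodromy. Cover $\pi^{-1}(K)$ by finitely many standard charts $U_a$, with cones $\Sigma_a$. Choose smooth functions $\theta_a\geq0$, compactly supported in $U_a$, with $\sum\theta_a^2=1$ on $\pi^{-1}(K)$. Apply Lemma \ref{concave functions} to the cones $\Sigma_a$. If the fibers have no lines, take for $W$ the cone of vertical vectors of height zero.

Any finite set of points on edges can be made into vertices by refining the domain, and this changes neither $E$ nor $E'$. It therefore suffices to bound the area near $p$ of the smooth components of $f$.

Give each smooth component a conformal metric, and let $\varrho$ be the density of $f^*\omega$. On a compact set, forms $\beta$ generated by functions satisfy $\abs{\beta(v)}^2\leq C\omega(v,Jv)$ in degree one and $\abs{\beta(v,Jv)}\leq C\omega(v,Jv)$ in degree two; see Remark 5.3 and the proof of Lemma 4.2 in \cite{cem}. Let $h$ be a fixed smooth function and $\tilde z$ a coordinate on $U_a$. Since $J$ is $\dbar\log$ compatible, $dh\circ J$ and $\dbar\log\tilde z$ are generated by functions, and so are their exterior derivatives. Along $f$, over the support of $\theta_a$, we obtain
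\begin{equation}\label{basic bounds}
\begin{gathered}
\abs{\nabla h}^2+\abs{\Delta h}+\bigl|\Delta\log\abs{\tilde z}\bigr|\leq C\varrho,\\
\abs{\nabla\arg\tilde z}^2\leq2\bigl|\nabla\log\abs{\tilde z}\bigr|^2+C\varrho.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 1: the potentials.}
For a linear form $\ell(x,s)=\alpha\cdot x+\beta s$ on $\Sigma_a$, put
\[\mu_\ell=\e\beta\prod_l\abs{\tilde z_l}^{\alpha_l}:U_a\longrightarrow(0,\infty)\e{\mathbb R},\qquad F_{k,a}=\sum_{\ell\in L_k}\mu_\ell.\]
Sums are taken in the exploded semiring. At a point with coordinates $\tilde z=z\e x$, put $\xi=-\log\abs z$. The smooth monomials have size less than $1$ on $U_a$, so $(x+\epsilon\xi,1)\in\Sigma_a$ for small $\epsilon>0$. Moreover,
\begin{equation}\label{order}
\mu_\ell\geq\mu_{\ell'}\quad\Longleftrightarrow\quad\ell\leq\ell'\text{ at }(x+\epsilon\xi,1)\text{ for all small }\epsilon>0.
\end{equation}
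It follows that $\max_{\ell\in L_k}\mu_\ell$ depends only on the function $\psi_k$ on $\Sigma_a$, and not on the set $L_k$. The ratio of $F_{k,a}$ to this maximum lies between $1$ and $\abs{L_k}$.

Let $q\in U_a$, and take a small standard chart centered at $q$. There, each coordinate of $U_a$ is a monomial times a smooth $\mathbb C^*$-valued function. So near $q$, $\mu_\ell$ has bounded ratio with the function defined in the same way by the restriction of $\ell$ to $\Sigma(q)$. Hence $F_{k,a}$ has bounded ratio near $q$ with a function determined by $\psi_k$ on $\Sigma(q)$, which does not depend on $a$. By compactness, $F_{k,a}\leq CF_{k,b}$ on the intersection of the supports of $\theta_a$ and $\theta_b$. Define
\[F_k=\sum_a\theta_a^2F_{k,a},\]
omitting terms with $\theta_a=0$. Over $K$, the tropical part of $F_k$ is $\psi_k(\,\cdot\,,1)$, the one-form $d\log F_k$ is bounded, and
\begin{equation}\label{comparison}
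C^{-1}F_k\leq F_{k,a}\leq CF_k\quad\text{on the support of }\theta_a.
\end{equation}

\medskip\noindent\emph{Step 2: a differential inequality.}
Fix $k$ and $p$. On a smooth component of the domain,
\[\frac{F_k\circ f}{F_k(p)}=\e{-\delta}e^u,\qquad e^u=\sum\theta^2e^m,\]
where $\delta$ is constant. The sum runs over those pairs $(a,\ell)$ for which $\mu_\ell\circ f$ has least tropical part; here $\theta=\theta_a\circ f$, and $e^m$ is the coefficient of $\mu_\ell\circ f/F_k(p)$. For each term put $X=2\nabla\theta+\theta\nabla m$, and let
\[Q_k=e^{-u}\sum e^m\abs X^2.\]
As $\nabla u=e^{-u}\sum\theta e^mX$, the Cauchy--Schwarz inequality gives $\abs{\nabla u}^2\leq Q_k$. We also have
\[\Delta(\theta^2e^m)=e^m\bigl(\abs X^2-2\abs{\nabla\theta}^2+2\theta\Delta\theta+\theta^2\Delta m\bigr).\]
By (\ref{comparison}), $e^m\leq Ce^u$ on the support of $\theta$. So (\ref{basic bounds}) implies
\begin{equation}\label{laplacian}
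\Delta u\geq Q_k-\abs{\nabla u}^2-C\varrho\geq-C\varrho.
\end{equation}

Define $h$ on this component to be $0$ if $\delta<0$, to be $\log(1+e^u)$ if $\delta=0$, and to be $u$ if $\delta>0$. In all cases $\Delta h+C\varrho\geq0$. When $\delta=0$, put $\chi=e^u/(1+e^u)$. Then $\Delta h=\chi\Delta u+\chi(1-\chi)\abs{\nabla u}^2$, so (\ref{laplacian}) and $\abs{\nabla u}^2\leq Q_k$ give
\[\Delta h+C\varrho\geq\chi(1-\chi)Q_k.\]
Let $\Omega$ be the part of the smooth components which is mapped within distance $1$ of $p$. On $\Omega$ we have $\delta=0$ and $\abs u\leq C$, since $d\log F_k$ is bounded. Summing over all smooth components,
\begin{equation}\label{Q bound}
\int_\Omega Q_k\leq C\sum\int(\Delta h+C\varrho).
\end{equation}

\medskip\noindent\emph{Step 3: integration.}
Consider an edge leaving a component. It is mapped to a single point of the smooth part, so we may work in a chart $U_a$ with $\theta_a\neq0$ at that point. Let the tropical part of the edge be $s\mapsto x+sw$. The function
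\[\gamma(s)=\max\bigl(0,\ \totb{F_k(p)}-\psi_k(x+sw,1)\bigr)\]
is convex, because $\psi_k$ is concave. Let $\zeta$ be a holomorphic coordinate at the corresponding puncture, and put $t=-\log\abs\zeta$. Each coordinate $\tilde z_l\circ f$ is $\e{x_l}\zeta^{w_l}$ times a function with a nonzero limit at the puncture. By (\ref{comparison}), in each of the three cases defining $h$,
\[h=\gamma'(0^+)\,t+O(1).\]
Let $\bar h(t)$ be the mean of $h$ over the circle with parameter $t$. Since $\Delta h\geq-C\varrho$ and $\varrho$ is integrable, $\bar h'(t)$ has a limit in $(-\infty,\infty]$ as $t\to\infty$. This limit must be $\gamma'(0^+)$. By Stokes' theorem, the integral of $\Delta h$ over a component is $2\pi$ times the sum of the numbers $\gamma'(0^+)$ at its punctures.

An internal edge of length $l$ contributes $\gamma'(0^+)-\gamma'(l^-)\leq0$ to the sum over all components. An end contributes at most $\lim_{s\to\infty}\gamma'(s)\leq\max(0,-\psi_k(w,0))$. This is at most $C\abs w$, and it is zero if the fibers have no lines, because then $(w,0)\in W$. So (\ref{Q bound}) gives
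\begin{equation}\label{Q final}
\int_\Omega Q_k\leq C(E+E'),
\end{equation}
and $E'$ can be omitted if the fibers have no lines.

\medskip\noindent\emph{Step 4: the $Q_k$ control the area.}
At a given point of a smooth component, choose $a$ for which $\theta_a$ is largest, so that $\theta_a\geq C^{-1}$. With $x$ and $\xi$ as in Step 1, the points $(x+\epsilon\xi,1)$ lie in a single cone from Lemma \ref{concave functions}(\ref{spanning}) for all small $\epsilon>0$. Let $\ell_k$ be the forms belonging to that cone. By (\ref{order}), $\mu_{\ell_k}$ is a largest term of $F_{k,a}$, so by (\ref{comparison}) the corresponding exponent $m_k$ satisfies $e^{m_k}\geq C^{-1}e^u$. Keeping only this term of $Q_k$, we get
\[\abs{\nabla m_k}^2\leq C(Q_k+\varrho).\]
The $\ell_k$ span, and only finitely many systems $(\ell_k)$ occur. So each $\nabla\log\abs{\tilde z_l}$ is a linear combination of the $\nabla m_k$ with bounded coefficients. The arguments of the $\tilde z_l$ and the real coordinates are then controlled by (\ref{basic bounds}), and
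\[\abs{df}_g^2\leq C\Bigl(\varrho+\sum_kQ_k\Bigr).\]
Integrating over $\Omega$ and using (\ref{Q final}) proves the theorem. \stop

\section{Compactness}\label{compactness section}

\begin{thm}\label{main theorem}
Let $\pi:\hat{\ex B}\to\ex G$ be a family of complete exploded manifolds, not necessarily basic, with a family of $\dbar\log$ compatible almost complex structures tamed by a family of taming forms. Let $f^i$ be stable holomorphic curves in the fibers over a convergent sequence in $\ex G$, with bounded energy, genus and number of ends. Assume one of the following.
\begin{enumerate}
\item\label{case1} No polytope of any fiber contains a line.
\item\label{case2} The family has finite monodromy, and the slopes of the ends of the $f^i$ are bounded.
\item\label{case3} The $f^i$ have bounded local area.
\end{enumerate}
Then a subsequence of the $f^i$ converges to a stable holomorphic curve.
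\end{thm}

By Lemma \ref{finite cases} and Theorem \ref{area theorem}, each of (\ref{case1}) and (\ref{case2}) implies (\ref{case3}). For basic targets, case (\ref{case3}) is Theorem 6.1 of \cite{cem}. The rest of this section proves case (\ref{case3}) in general. The new difficulty is that a component of the limit may wind around a loop with monodromy, so that it cannot be translated by the whole torus of its stratum.

We need two results from \cite{cem}. The first is Lemma A3, which holds for all exploded manifolds. It provides atlases on $\hat{\ex B}$ and $\ex G$ in which $\pi$ is equivariant for the torus actions on the charts, and each transition map or its inverse is equivariant. Consequently, a stratum with polytope $P$ has a neighborhood which is an open subset of a $\et kP$ bundle over its smooth part $S$. The transition maps of this bundle are monomial, with coefficients depending on the point of $S$. In any chart meeting $S$, the local action of $\ex T^k$ near $S$ is multiplication by a subtorus.

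Replace $\ex G$ by a chart centered at the limit point, and use only charts of $\hat{\ex B}$ which meet the fiber over that point. The map $\pi$ is a submersion and is surjective on integral vectors. So after shrinking these charts and changing coordinates equivariantly, we may assume that $\pi$ is linear in the real coordinates and monomial in the others.

The second result is the following decomposition.

\begin{prop}[{\cite[Lemma 5.13, Proposition 5.17 and Section 6]{cem}}]\label{pieces}
Assume (\ref{case3}), and that no $f^i$ has domain $\ex T$. After passing to a subsequence, the domains are glued from finitely many of the following pieces, with combinatorics and gluing maps independent of $i$.
\begin{enumerate}
\item Compact connected surfaces $C_m$, possibly with boundary, with complex structures $j_i$ converging in $C^\infty$. The derivatives of $f^i$ of each order are uniformly bounded on $C_m$. If $C_m$ is a sphere, disk, annulus or torus, its energy has a positive lower bound.
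\item Necks $\{z^+z^-=w_n^i,\ \abs{z^\pm}\leq1\}\subset(\et11)^2$ with $\totl{w^i_n}\to0$, and ends $\{\abs{z^+}\leq1\}\subset\et11$. These are attached to the $C_m$ along the collars $\abs{z^\pm}\geq\frac12$. Each is mapped into a fixed compact subset of one chart of the atlas, modeled on $\mathbb R^d\times\et kP$, where
\[f^i=e^{\phi^i}\bigl(x^i,\ c^i(z^+)^\alpha\bigr).\]
Here $x^i\in\mathbb R^d$ and $c^i\in\ex T^k$ are constants, and $\alpha\in\mathbb Z^k$ is independent of $i$. The function $\phi^i$ takes values in $\mathbb R^d\times\mathbb C^k$, which acts by translation and multiplication. It vanishes somewhere, and for every $r\geq0$ and $0<\delta<1$ it satisfies
\begin{equation}\label{decay}
\abs{\nabla^r\phi^i}\leq C_{r,\delta}\bigl(\abs{\totl{z^+}}^\delta+\abs{\totl{z^-}}^\delta\bigr)
\end{equation}
in the cylindrical metric. For an end, omit the term in $z^-$.
\end{enumerate}
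\end{prop}

Annuli of bounded modulus have been absorbed into the $C_m$, and the bounds on derivatives in (\ref{decay}) come from the bootstrapping in the proof of \cite[Lemma 6.11]{cem}. Section 5 of \cite{cem} has a standing assumption that the target is basic, described there as mainly a convenience. None of the proofs in that section uses it: they treat the target through a finite cover by charts. The normalization of the gluing maps in Section 6 concerns only the domains. This is the one place where we rely on proofs in \cite{cem} as well as on its statements.

\medskip

\noindent\emph{Proof of Theorem \ref{main theorem}:} We pass to subsequences without further comment.

If the domains are $\ex T$, then $f^i(z)=(x^i,c^iz^\alpha)$ in one chart centered at the limit of their smooth parts. The local area bound lets us take $\alpha$ independent of $i$. The families $\hat f^i(z,y)=(x^i,yz^\alpha)$, for $y$ in the $\et kP$ factor of the chart, give the required convergence. So assume that Proposition \ref{pieces} applies.

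\medskip\noindent\emph{Step 1: the pieces $C_m$.}
The maps $\totl{f^i}$ converge uniformly on $C_m$. The logarithmic derivatives of smooth monomials are bounded along $f^i$, so the limit lies in a single stratum $S_m$, with polytope $P_m\subset\mathbb R^k$. We regard $f^i$ as a map into the $\et k{P_m}$ bundle over $S_m$, and include this in the associated $\ex T^k$ bundle. For large $i$, the projections of the $f^i$ to $S_m$ are homotopic. They therefore define the same monodromy action of $\pi_1(C_m)$ on $P_m$.

Let $\ex T_m\subset\ex T^k$ be the subtorus whose lattice consists of the vectors invariant under this action. Translation $y*f^i$ by $y\in\ex T_m$ is well defined on all of $C_m$, as a map to the $\ex T^k$ bundle.

\begin{claim}\label{translation}
There are $y^i_m\in\ex T_m$ such that the maps $h^i_m=(y^i_m)^{-1}*f^i$ all have the same tropical part and converge in $C^\infty$ on $C_m$.
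\end{claim}

Let $z_i\e{a_i}$ be the fiber coordinates of $f^i$ at a base point of $C_m$. The tropical part of $f^i$ is locally constant on $C_m$, so $a_i$ is fixed by the monodromy. Hence $a_i-a_1$ is an invariant vector. Now continue the fiber coordinates around a loop whose monodromy has linear part $A$. The derivative of $f^i$ is bounded, and the coefficients of the transition maps are bounded. So $(A-1)\log\abs{z_i}$ is bounded. Applying this to a finite set of generators of $\pi_1(C_m)$ shows that $\log\abs{z_i}$ is within bounded distance of an invariant vector $\xi_i$. Take $y^i_m=e^{\xi_i}\e{a_i-a_1}$. Then $h^i_m$ is bounded at the base point and has bounded derivatives, and the Arzel\`a--Ascoli theorem proves the claim.

\medskip\noindent\emph{Step 2: the matching equations.}
Consider the torus
\[\ex Y=\prod_m\ex T_m\times\prod_{\text{necks }n}\ex T,\qquad\text{with points }y=(y_m,w_n),\]
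and the points $y^i=(y^i_m,w^i_n)$. Fix a neck $n$, attached to $C_{m^+}$ and $C_{m^-}$. These two pieces may coincide. The two collars determine homomorphisms $\iota^\pm$ from $\ex T_{m^\pm}$ to the torus of the chart containing the neck. We may assume that $x^i$ converges, and that $\phi^i$ converges on the collars. Then Claim \ref{translation} implies that
\[\kappa^i_+=\frac{c^i}{\iota^+(y^i_{m^+})},\qquad\kappa^i_-=\frac{c^i(w^i_n)^\alpha}{\iota^-(y^i_{m^-})}\]
have constant tropical parts and convergent coefficients. For an end, define $\kappa^i_+$ in the same way. Define a homomorphism $\Phi=(\Phi_n)$ on $\ex Y$ by
\[\Phi_n(y)=\frac{\iota^+(y_{m^+})\,w_n^\alpha}{\iota^-(y_{m^-})},\qquad\text{so that}\qquad\Phi_n(y^i)=\frac{\kappa^i_-}{\kappa^i_+}.\]
Thus $\Phi(y^i)$ has constant tropical part, and its coefficients converge. Call the limit $b$.

A homomorphism of complex algebraic tori has closed image and is open onto its image. So there are elements $\epsilon^i\to1$ of the complex torus in $\ex Y$ with $\Phi(\epsilon^iy^i)=b$. Replace $y^i$ by $\epsilon^iy^i$. For the coordinates $y_m$, this translates $h^i_m$ by elements tending to $1$. For the coordinates $w_n$, it amounts to rescaling $z^+$ by factors tending to $1$. We restore the fixed gluing maps by diffeomorphisms of the $C_m$ tending to the identity. All the convergence statements above are preserved, and now
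\begin{equation}\label{matching}
\Phi(y^i)=b,\qquad\kappa^i_-=b_n\kappa^i_+.
\end{equation}

\medskip\noindent\emph{Step 3: the base of the family.}
The set $\Phi^{-1}(b)$ is a finite union of cosets of a subtorus. Assume that all $y^i$ lie in one coset, and identify it with $\ex T^r$. Let $Q\subset\mathbb R^r$ be defined by the conditions that each $\totb{w_n}\geq0$, and that the tropical part of each $y_m*h^i_m$ lies in $P_m$. These are finitely many integral affine inequalities, independent of $i$ and satisfied by $\totb{y^i}$. The smooth monomial belonging to each inequality tends to $0$ along $y^i$. This is because $\totl{w^i_n}\to0$, while $\totl{f^i}$ converges on $C_m$ to a map into $S_m$.

Write $y^i=z\e a$ for one large $i$. For small $\epsilon>0$, the point $a-\epsilon\log\abs z$ satisfies all the inequalities strictly. So $Q$ has nonempty interior, and the inequalities are strict throughout that interior. Every nonconstant smooth monomial on $\et rQ$ has a power which is a product of the monomials just considered, by Farkas' lemma, so it also tends to $0$ along $y^i$. Therefore $y^i\to p$ in $\et rQ$, where $p$ is any point with tropical part in the interior of $Q$.

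Let $\ex F$ be a small neighborhood of $p$ in $\et rQ$. Build $\hat{\ex C}\to\ex F$ from the products of $\ex F$ with the $C_m$ and with the ends, together with the families of necks $\{z^+z^-=w_n(y)\}$, using the fixed gluing maps. Use the complex structures $j_i$ on the $C_m$ and the standard structure elsewhere. The fiber over $y^i$ is then the domain of $f^i$.

\medskip\noindent\emph{Step 4: the maps.}
We first cut $\phi^i$ on each neck into two functions $\phi^i_\pm(z^\pm)$. If $\totl{w^i_n}=0$, restrict it to the two halves of the neck. Otherwise, choose a cutoff function $\beta$ with $\beta(s)+\beta(1/s)=1$ and $\beta(s)=1$ for $s\geq2$, and extend
\[\phi^i_\pm=\beta\bigl(\abs{z^\pm/z^\mp}\bigr)\phi^i\]
by zero. By (\ref{decay}), $\abs{\nabla^r\phi^i_\pm}\leq C_{r,\delta}\abs{\totl{z^\pm}}^\delta$ for all $r$ and all $\delta<1$. So we may assume that $\phi^i_\pm$ converges in $C^\infty$ on compact subsets of the punctured disk. The uniform weighted bounds improve this to convergence in $\Creg$ on $\{\abs{z^\pm}\leq1\}\subset\et11$.

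Choose a cutoff function $\rho$ equal to $1$ below $\frac14$ and $0$ above $\frac12$, and put
\[G^i=\rho(\abs{z^-})\,\phi^i_+(z^+)+\rho(\abs{z^+})\,\phi^i_-(z^-).\]
For small $w_n$, this equals $\phi^i_\pm$ on the two collars. For large $i$, it equals $\phi^i$ where $z^+z^-=w_n^i$. On an end, put $G^i=\phi^i$. Define
\[\hat f^i=y_m*h^i_m\quad\text{on }C_m\times\ex F,\qquad\hat f^i=e^{G^i}\bigl(x^i,\ \iota^+(y_{m^+})\kappa^i_+(z^+)^\alpha\bigr)\quad\text{on necks and ends.}\]
The two formulas agree on the $+$ collar by the definition of $\kappa^i_+$. They agree on the $-$ collar because $\Phi_n(y)=b_n$ and (\ref{matching}) give
\[\iota^+(y_{m^+})\kappa^i_+(z^+)^\alpha=\iota^-(y_{m^-})\kappa^i_-(z^-)^{-\alpha}.\]
The tropical part lies in the required polytope on $C_m$ by the definition of $Q$, on a neck by convexity, and on an end because $\alpha$ is a recession direction.

As maps to the local models, the $\hat f^i$ converge in $\Creg$ to a map $\hat f$, and $\hat f^i$ restricts to $f^i$ over $y^i$. Since $y^i\to p$, the smooth part of $\hat f$ over $p$ is the limit of $\totl{f^i}$. It therefore lies in compact subsets of the open sets which we identified with subsets of $\hat{\ex B}$. After shrinking $\ex F$, both $\hat f$ and the $\hat f^i$ for large $i$ are well defined maps to $\hat{\ex B}$.

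As $\pi\circ f^i$ is constant and $\phi^i$ vanishes somewhere, $\alpha$ and $\phi^i$ are vertical. Hence so is $G^i$. Together with the equivariance of $\pi$, this shows that each $\hat f^i$, and also $\hat f$, covers a map $\ex F\to\ex G$. Finally, $\dbar\hat f^i$ vanishes over $y^i$ and converges uniformly to $\dbar\hat f$, so $\hat f$ is holomorphic over $p$. This curve is stable by the lower bounds on energy in Proposition \ref{pieces}. \stop

\section{Failure of compactness}\label{failure section}

If $f^i$ converges, then the derivatives of the maps $\hat f^i$ are uniformly bounded near the fiber over $p$. In particular, the slopes of all edges of the $f^i$ are bounded. To disprove Gromov compactness, it is therefore enough to find curves with bounded data whose largest slope tends to infinity.

\begin{example}\label{basic example}
A basic holomorphic target for which Gromov compactness fails.
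\end{example}

Let $\ex R$ be the refinement of $\ex T$ with a vertex at each integer, and let $\ex B$ be the quotient of $\ex R\times\ex T^2$ by
\[(\tilde z,\tilde u,\tilde v)\longmapsto(\e3\tilde z,\ \tilde u\tilde v,\ \tilde v).\]
This is a basic, complete, holomorphic exploded manifold. Its smooth part is a triangle of lines in $\mathbb CP^2$, and the Fubini--Study form tames it. For each positive integer $m$, the map
\[\tilde z\longmapsto(\tilde z,\ \tilde z^m,\ \e{3m})\]
descends to a stable holomorphic curve with domain $\ex R/\e{3\mathbb Z}$. These curves have genus one, no ends, and the same smooth part. Their edges have slope $(1,m,0)$, so no subsequence converges.

The same curves persist if we refine the $\tilde v$ direction to the explosion of $(\mathbb CP^1,\{0,\infty\})$. The lines then have trivial monodromy, and so does every stratum. The infinite monodromy is carried by the larger faces at infinity, so those faces cannot be left out of our definition.

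\medskip

A particular target may have too few curves to detect its monodromy. Multiplying by $\mathbb CP^2$, which does not change the monodromy groups, supplies enough curves to detect any infinite monodromy within a stratum.

\begin{thm}\label{failure theorem}
Let $\ex B$ be a complete exploded manifold with a taming form $\omega$. Suppose that the loops in some stratum induce an infinite group of automorphisms of its polytope $P$. Then there is a $\dbar\log$ compatible almost complex structure on $\ex B\times\mathbb CP^2$, tamed by $\omega+K\omega_{FS}$ for large $K$, for which Gromov compactness fails.
\end{thm}

\pf We shall make a nodal cubic in $\mathbb CP^2$ follow a loop with infinite monodromy, and then join copies of this cubic by edges of large slope.

An infinite group of integral affine transformations contains an element of infinite order. Indeed, it either contains a nontrivial translation or has infinite image in $GL(m,\mathbb Z)$, and that group has a torsion free subgroup of finite index. Choose a loop inducing such an element. By (\ref{quotient finite}), after replacing the loop by a power, this element acts trivially on $P/V$. It then acts with infinite order on the affine space $x+V$, for generic $x$ in the interior of $P$.

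Identify $x+V$ with $V$. Let $\gamma:V\to V$ be the resulting affine map, let $A$ be its linear part, and let $\Lambda\cong\mathbb Z^k$ be the lattice in $V$. By Kronecker's theorem on algebraic integers, after taking a further power, either $A$ is unipotent or $A$ has an eigenvalue $\lambda$ with $\abs\lambda>1$.

\medskip\noindent\emph{Step 1: the almost complex structure.}
The torus $\ex T^k$ with lattice $\Lambda$ acts on each chart, and preserves all smooth functions. Lift our loop to a smooth path $q:[0,1]\to\ex B$, constant near its endpoints and starting at tropical position $x$. The points with given smooth and tropical parts form a connected torus, so we may choose $q(1)$ in the $\ex T^k$ orbit of $q(0)$. Carrying $\Lambda$ along the path, put $\varphi(s,z)=z*q(s)$. Then
\[\varphi(1,z)=\varphi(0,\Gamma z),\]
where $\Gamma$ is a monomial automorphism of $\ex T^k$ with tropical part $\gamma$.

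Let $h:\mathbb CP^1\to\mathbb CP^2$ be the normalization of a nodal cubic, with $0$ and $\infty$ sent to the node. Let $s:\mathbb CP^1\to[0,1]$ be smooth, with $s(\zeta)=0$ for $\abs\zeta\leq2$ and $s(\zeta)=1$ for $\abs\zeta\geq3$. In charts, the components of $\partial_s\varphi$ do not depend on $z$, and $h$ is an embedding on the support of $ds$. Using a partition of unity, we can therefore find a finite sum $D=\sum\beta_l\otimes v_l$, with $\beta_l$ one-forms on $\mathbb CP^2$ and $v_l$ vector fields on $\ex B$, such that
\[D\circ dh=ds\otimes\partial_s\varphi\quad\text{at every point }\bigl(\varphi(s(\zeta),z),h(\zeta)\bigr).\]

Choose a tamed, $\dbar\log$ compatible $J_0$ on $\ex B$, which exists by \cite[Lemma 3.10]{cem}. Define
\[J(v,w)=\bigl(J_0(v-Dw)+D(iw),\ iw\bigr).\]
The difference between $J$ and the product structure sends one-forms to forms generated by functions, so $J$ is $\dbar\log$ compatible by \cite[Lemma 3.2]{cem}. As $D$ is bounded, $\omega+K\omega_{FS}$ tames $J$ for large $K$.

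Let $\chi(\zeta)=c\prod(\zeta-\zeta_l)^{m_l}$, with $c\in\ex T^k$ and $m_l\in\Lambda$. On the tangent spaces of the $\ex T^k$ orbits, $J_0$ is the standard complex structure. So the following two kinds of punctured sphere are $J$-holomorphic:
\begin{itemize}
\item a \emph{flat sphere}, $\zeta\mapsto\bigl(\varphi(0,\chi(\zeta)),h(0)\bigr)$;
\item a \emph{wire}, $\zeta\mapsto\bigl(\varphi(s(\zeta),\chi(\zeta)),h(\zeta)\bigr)$.
\end{itemize}
A wire looks like $\chi$ near $0$, and like $\Gamma\chi$ near $\infty$.

\medskip\noindent\emph{Step 2: almost balanced graphs.}
Consider a finite connected graph with positions $y_v\in V$ for its vertices and weights $c>0$ for its edges. Each edge is either \emph{plain} or \emph{twisted}. An edge from $v$ to $v'$ is assigned the following two slopes, at $v$ and $v'$ respectively:
\[\begin{array}{lll}
\text{plain:}&c(y_{v'}-y_v),&c(y_v-y_{v'});\\[2pt]
\text{twisted:}&c(\gamma y_{v'}-y_v),&c(\gamma^{-1}y_v-y_{v'}).
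\end{array}\]

\begin{claim}\label{graphs}
There is such a graph, with positions and weights depending on $R=1,2,\dotsc$, for which the sum of the slopes at each vertex stays bounded, while the largest slope tends to infinity.
\end{claim}

If $A=1$, then $\gamma$ is a nontrivial translation. Use one vertex at $0$ and one twisted loop of weight $R$.

If $A\neq1$ is unipotent, choose $y$ with $(A-1)y\neq0$ and $(A-1)^2y=0$. Use one vertex at $Ry$ and one twisted loop of weight $1$. The two slopes add up to $RA^{-1}(A-1)^2y+O(1)=O(1)$.

Finally, suppose that $Ay=\lambda y$, with $y\in V\otimes\mathbb C$, $\operatorname{Re}y\neq0$ and $\abs\lambda>1$. Let $\nu=e^{2\pi i/N}$, with $N$ large and even. Choose integers $a_1$ and $a_2$ so that $\lambda_1=\lambda\nu^{a_1}$ has small positive argument and $\lambda_2=\lambda\nu^{a_2}$ has small negative argument. The numbers $\lambda_l+\lambda_l^{-1}-2$ then lie in the open first and fourth quadrants. So there are positive $c_0,c_1,c_2$ with
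\[c_1(\lambda_1+\lambda_1^{-1}-2)+c_2(\lambda_2+\lambda_2^{-1}-2)=2c_0.\]
Take vertices $v\in\mathbb Z/N$ at $y_v=R\operatorname{Re}(\nu^vy)$. Join $v$ to $v+a_l$ by a twisted edge of weight $c_l$, and join each pair $\{v,v+N/2\}$ by a plain edge of weight $c_0$. The displayed equation says that the terms of order $R$ cancel at every vertex. The connected component of the vertex $0$ proves the claim.

\medskip\noindent\emph{Step 3: the curves.}
Place a flat sphere at tropical position $y_v$ for each vertex $v$. For each twisted edge from $v$ to $v'$, place a wire at $y=\frac12(y_{v'}+\gamma^{-1}y_v)$. Replace that edge by two segments of length $1/2c$. One runs from $y_{v'}$ to the puncture $0$ of the wire, at $y$. The other runs from the puncture $\infty$, at $\gamma y$, to $y_v$. Their slopes are $\sigma=c(\gamma^{-1}y_v-y_{v'})$ and $A\sigma$. Regard a plain edge as a single segment of length $1/c$.

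For a segment with slope $\sigma$ and length $l$, choose a lattice simplex with vertices $m_0,\dotsc,m_k\in\Lambda$ which contains $\sigma$ in its interior. A translate of one fixed large simplex will do. Then $l\sigma=\sum l_rm_r$, with all $l_r>0$. Replace the segment by a chain of edges with slopes $m_r$ and lengths $l_r$. Between consecutive edges put a flat sphere with three punctures, the third being an end of slope $m_{r-1}-m_r$.

Give each vertex sphere one further puncture, and each wire a further puncture at $1$. Make these into ends, with the slopes required for the orders of $\chi$ to sum to zero. All ends have bounded slope, by Claim \ref{graphs} and because $m_r=\sigma+O(1)$. We keep the positions of the punctures independent of $R$.

It remains to match the coefficients along each chain. Punctures with leading terms $b\zeta^m$ and $b'\zeta'^{-m}$ are joined by the edge $\zeta\zeta'=w$ exactly when $b'=bw^m$. The constants $c$ on the intermediate spheres are free, so a chain imposes a single equation, which prescribes $\prod_rw_r^{m_r}\in\ex T^k$. Its tropical part is solved by $\totb{w_r}=l_r$. Its $(\mathbb C^*)^k$ part can be solved because the $m_r$ span $V$.

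We obtain a complete holomorphic curve for each $R$. It is stable, since every component has at least three punctures. Its smooth part does not depend on $R$, so neither do its energy, genus and number of ends. The slopes of its ends are bounded, while its largest slope tends to infinity. \stop

\begin{cor}\label{iff}
Let $\ex B$ be a complete exploded manifold which has a taming form, and whose polytopes are all translates of cones, possibly containing lines. Then $\ex B$ has finite monodromy if and only if Gromov compactness holds on $\ex B\times\mathbb CP^2$ for every taming form and every tamed $\dbar\log$ compatible almost complex structure.
\end{cor}

\pf Finite monodromy implies Gromov compactness by Theorem \ref{main theorem}.

Conversely, suppose that some face has infinite monodromy group. As the polytopes are translates of cones, each face at infinity is the recession cone of a unique face of $P(p)$, and this correspondence respects the inclusions of faces. So the cone over some face $P$ of a polytope also has infinite monodromy group.

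In a standard chart, the stratum belonging to a given face is connected, and it accumulates at every point whose polytope contains that face. Every transport of the cone over $P$ to itself is therefore induced by a loop in the stratum of $P$. Now apply Theorem \ref{failure theorem}. \stop

\begin{thebibliography}{99}

\bibitem{acmw} D. Abramovich, Q. Chen, S. Marcus and J. Wise, Boundedness of the space of stable logarithmic maps, J. Eur. Math. Soc. 19 (2017); arXiv:1408.0869.

\bibitem{dp} J.-P. Demailly and M. P\u aun, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, Ann. of Math. 159 (2004).

\bibitem{ft} M. Farajzadeh-Tehrani, Pseudoholomorphic curves relative to a normal crossings symplectic divisor: compactification, Geom. Topol. 26 (2022); arXiv:1710.00224.

\bibitem{gromov} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent. Math. 82 (1985).

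\bibitem{gs} M. Gross and B. Siebert, Logarithmic Gromov--Witten invariants, J. Amer. Math. Soc. 26 (2013); arXiv:1102.4322.

\bibitem{ionel} E.-N. Ionel, GW invariants relative to normal crossing divisors, Adv. Math. 281 (2015).

\bibitem{johnston} S. Johnston, Birational invariance in punctured log Gromov--Witten theory, arXiv:2210.06079.

\bibitem{mw} S. Molcho and J. Wise, The logarithmic Picard group and its tropicalization, Compos. Math. 158 (2022).

\bibitem{iec} B. Parker, Exploded manifolds, Adv. Math. 229 (2012); arXiv:0910.4201.

\bibitem{cem} B. Parker, Holomorphic curves in exploded manifolds: compactness, Adv. Math. 283 (2015); arXiv:0911.2241.

\bibitem{notes} B. Parker, Notes on exploded manifolds and a tropical gluing formula for Gromov--Witten invariants, arXiv:1605.00577.

\bibitem{vfc} B. Parker, Holomorphic curves in exploded manifolds: virtual fundamental class, Geom. Topol. 23 (2019); arXiv:1512.05823.

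\end{thebibliography}

\end{document}
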